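\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\eps}{\varepsilon}
\def\grad{\operatorname{grad}}
\def\sign{\operatorname{sign}}

\begin{document}

\title{A converse to the theorems of Newton, Ivory, and Arnold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A thin homeoidal shell exerts no force in its cavity and an algebraic force outside. V.~Arnold extended the first property to hyperbolic algebraic hypersurfaces, and I.~Izmestiev and S.~Tabachnikov carried his theorem over to the spherical and hyperbolic spaces.

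We prove the converse in all three geometries and in every dimension $n\ge3$. Consider a real hypersurface of degree at least $3$ whose complexification is nonsingular and transversal to the absolute (and, in the Euclidean case, to the hyperplane at infinity). If the attraction of its standard charge can be expressed by quadratures in some open set, then it vanishes there, and the hypersurface is hyperbolic with respect to this set. In Euclidean space, the attraction of a homogeneous body bounded by such a hypersurface is nowhere expressible by quadratures.
\end{abstract}

\tableofcontents

\section{Introduction} \label{intro}

The classical theory of attraction rests on two properties of the infinitely thin shell between concentric homothetic ellipsoids. The first goes back to I.~Newton: {\it the shell exerts no force in its cavity}. The second is due to P.-S.~Laplace and J.~Ivory \cite{Iv}: {\it outside the shell, the equipotential surfaces are confocal ellipsoids}. As a result, the exterior force is an algebraic function of the point, and the attraction of a solid ellipsoid is found by one quadrature.

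V.~Arnold \cite{Arn} discovered that the first property has analogs of every degree. A hypersurface $p=0$ of degree $d$ is \emph{hyperbolic} with respect to a point if all lines through this point meet it in $d$ real points. Arnold's theorem says that {\it the charge of density $\pm1/\|\grad p\|$, with suitable signs, exerts no force in the hyperbolicity domain}. A.~Givental \cite{Giv} extended it to polynomial multiples of this standard charge; see also \cite{Pal}. I.~Izmestiev and S.~Tabachnikov \cite{IT}, continuing work of V.~Kozlov \cite{Koz}, proved the theorems of Newton, Ivory, and Arnold on the sphere and in the hyperbolic space.

Is this list complete? There are two questions here. Can a hypersurface that is not hyperbolic have a cavity without gravity? Can a hypersurface of higher degree have a nonzero attraction given in closed form, as in Ivory's theorem?

For shells between homothetic surfaces, the converse of Newton's theorem was proved by P.~Dive \cite{Dive}. For Arnold's charges, the first question resembles I.~Petrovsky's problem on the lacunas of hyperbolic equations \cite{Pet}; we know of no earlier answer to it. The second question was studied by V.~Vassiliev \cite{Vas}, whose work is the closest to ours. He showed that the force of a hyperbolic layer in $\R^n$ is algebraic if $n=2$ or $d=2$. For a \emph{generic hyperbolic} hypersurface with $n,d\ge3$, he proved that the force is not algebraic outside the hyperbolicity domain; the cases $n+d<8$ are due to W.~Ebeling.

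We answer both questions for every nonsingular hypersurface that is transversal to the absolute and, in $\R^n$, to the hyperplane at infinity. Neither hyperbolicity nor any further genericity is assumed. Theorem \ref{main} states that, {\it for $n,d\ge3$ and in each of the three geometries, the force is expressible by quadratures only where it is zero, and it is zero only in the situation of Arnold's theorem}. Theorem \ref{poly} deals with arbitrary polynomial densities in $\R^n$. It implies that {\it among homogeneous bodies with such boundaries, only ellipsoids have an attraction that reduces to quadratures}.

Section \ref{charges} contains the definitions and the statements.

In Section \ref{periods}, we follow \cite{Vas} in writing the force at a point $x$ as an integral over a cycle in the complex hypersurface, from which the isotropic cone with vertex $x$ has been removed. We describe the singularities of such integrals and show that they decay at infinity.

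Section \ref{monodromy} is the core of the proof. The cones form a small and special family. Without genericity, they may touch the hypersurface at several points and with high multiplicity, and the contributions of these tangencies to the force might cancel. We rule this out by showing that the relevant part of the monodromy representation is irreducible over $\R$. One ingredient is P.~Deligne's semisimplicity theorem \cite{Del}; semisimplicity also enters J.~Shan's recent solution \cite{Shan} of Arnold's problem on algebraically integrable convex bodies. Another is an argument in the spirit of R.~Donagi's symmetrizer lemma \cite{Don}.

In Section \ref{proofs}, we return to the real domain and deduce hyperbolicity by computing a solid angle in two ways.

\section{Charged hypersurfaces in spaces of constant curvature} \label{charges}

\subsection{The law of attraction}

Throughout, $n\ge3$ and $\kappa\in\{1,0,-1\}$. We write vectors of $\C^{n+1}$ as $y=(y_0,y')$ and put $|y'|^2=y'\cdot y'$, without complex conjugation. Let
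\begin{gather*}
\langle x,y\rangle=x_0y_0+\kappa\,x'\cdot y',\\
Q=Q_x(y)=|x_0y'-y_0x'|^2+\kappa\left(|x'|^2|y'|^2-(x'\cdot y')^2\right).
\end{gather*}
Then $\kappa Q=\langle x,x\rangle\langle y,y\rangle-\langle x,y\rangle^2$.

Let $\Sigma\subset\C^{n+1}$ be the quadric $\langle x,x\rangle=1$ if $\kappa=\pm1$, and the hyperplane $x_0=1$ if $\kappa=0$. It is simply connected. Its real points (with $x_0>0$ if $\kappa=-1$) form the space $\M=\Sph^n$, $\R^n$, or $\HH^n$. The complexified isometries are linear maps that preserve $Q$ and $\langle\,,\rangle$ and act transitively on $\Sigma$. At the point $x=e_0=(1,0)$, for a tangent vector $v\in\C^n$, one has
\begin{equation} \label{base}
Q=|y'|^2,\qquad \partial_vQ=-2y_0\,(v\cdot y').
\end{equation}
Since $Q$ depends only on $x\wedge y$,
\begin{equation} \label{wedge}
\sum_i x_i\frac{\partial Q}{\partial y_i}=\sum_i y_i\frac{\partial Q}{\partial x_i}=0.
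\end{equation}

If $x,y\in\M$ are at distance $r$, then $Q$ equals $\sin^2r$, $r^2$, or $\sinh^2r$. The tangent vector $y^\perp=y-\langle x,y\rangle x$ at $x$ points toward $y$ and has length $\sqrt Q$. Thus a unit mass at $y$ attracts $x$ with the force $y^\perp Q^{-n/2}$. This is the law used in \cite{IT}.

The \emph{absolute} $A\subset\C P^n$ is given by $\langle y,y\rangle=0$ if $\kappa=\pm1$, and by $y_0=|y'|^2=0$ if $\kappa=0$.

\subsection{Regular hypersurfaces and their charges}

Let $p$ be a real homogeneous polynomial of degree $d$ in $n+1$ variables, and let $X\subset\C P^n$ be its zero set. We write $p_i=\partial p/\partial y_i$ and $\partial_xp=\sum x_ip_i$, and we denote by $\grad p$ the gradient of the restriction of $p$ to $\M$ or to $\Sigma$.

\begin{definition}
The hypersurface $X$ is \emph{regular} if the $p_i$ have no common zero in $\C P^n$, $X$ is transversal to $A$, and, in the case $\kappa=0$, $X$ is transversal to the hyperplane $y_0=0$.
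\end{definition}

Let $R$ be the compact manifold of real rays on which $p$ vanishes.

\begin{definition}
A \emph{sign function} is a locally constant function $m\colon R\to\{0,1,-1\}$, not identically zero, such that $m(-y)=(-1)^{d-1}m(y)$. If $\kappa=-1$, we require $m$ to vanish on the components that are not contained in $\{\langle y,y\rangle>0\}$. Given a nonzero real form $g$ of degree $d-2$, the corresponding \emph{charge} is the measure on $\{p=0\}\cap\M$ with density $mg/\|\grad p\|$.
\end{definition}

The standard charges of \cite{Arn,IT} have $g=1$ on $\M$. That is, $g=y_0^{d-2}$ for $\kappa=0$, and $g=\langle y,y\rangle^{(d-2)/2}$ for $\kappa=\pm1$ and even $d$. In $\R^n$ and $\HH^n$, the signs on the compact components are arbitrary, and a component may be left uncharged. The definition also asks that the signs on the unbounded components in $\R^n$ match at infinity. On the sphere, a function $m$ of the opposite parity would create no field at all.

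Define the form $\omega$ on the cone $p=0$ by
\[
dp\wedge\omega=\sum_i(-1)^iy_i\,dy_0\wedge\dots\wedge\widehat{dy_i}\wedge\dots\wedge dy_n,
\]
and use it to orient $R$. It is homogeneous of degree $n+1-d$. On $\{p=0\}\cap\M$ it is the area element divided by $\|\grad p\|$. Therefore the force of the charge is
\begin{equation} \label{force}
F(x)=\int_R m\,g(y)\,y^\perp Q^{-n/2}\,\omega,
\end{equation}
up to a factor $2$ when $\kappa\le0$. The integrand is homogeneous of degree $0$ in $y$.

The hypersurface is \emph{strictly hyperbolic} with respect to $x\in\M$ if, for every real $y$ not proportional to $x$, the polynomial $s\mapsto p(y+sx)$ has $d$ distinct real roots. In this case $\partial_xp$ does not vanish on $R$, and Arnold's rule for the signs is $m=\pm\sign\partial_xp$.

\subsection{The converse theorems}

An analytic germ is \emph{expressible by quadratures} if it belongs to a differential field obtained from the rational functions on $\Sigma$ by successively adjoining algebraic elements, integrals, and exponentials of integrals. This class contains the algebraic functions, the elementary functions, and the abelian integrals.

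\begin{theorem} \label{main}
Let $X$ be a regular hypersurface of degree $d\ge3$ in $\Sph^n$, $\R^n$, or $\HH^n$, $n\ge3$. Consider a charge on $X$, and let $\Omega$ be a connected component of the complement of its support. The following are equivalent:
\begin{enumerate}
\item the force is expressible by quadratures near some point of $\Omega$;
\item the force vanishes in $\Omega$;
\item $X$ is strictly hyperbolic with respect to every $x\in\Omega$, and $m=\pm\sign\partial_xp$.
\end{enumerate}
\end{theorem}

The implication $3\Rightarrow2$ is the theorem of Arnold and its extensions \cite{Arn,Giv,IT}, and $2\Rightarrow1$ is trivial. Our task is to prove $1\Rightarrow3$.

\begin{theorem} \label{poly}
Let $X$ be a regular hypersurface of degree $d\ge3$ in $\R^n$, $n\ge3$, and let the sign function be supported on compact components. Then the implication $1\Rightarrow3$ holds for the density $mg/\|\grad p\|$, where $g$ is a real polynomial of any degree that does not vanish identically on $X$.
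\end{theorem}

\begin{corollary} \label{solid}
Let the boundary of a compact homogeneous body in $\R^n$, $n\ge3$, consist of components of a regular hypersurface. If its attraction is expressible by quadratures near some interior or exterior point, then the body is an ellipsoid.
\end{corollary}

\begin{example}
The quartic $y_1^4+\dots+y_n^4=1$ is regular. Indeed, at a point of tangency with the absolute, all nonzero coordinates would have equal squares, which is incompatible with $|y'|^2=0$. Hence the attraction of the body bounded by this quartic is not expressible by quadratures anywhere, inside or outside.
\end{example}

\begin{example} \label{sing}
Some restriction on the complex points is necessary. The standard charge on the reducible quartic $|y'|^4=1$ exerts no force in the unit ball, although this quartic is not hyperbolic. A union of two concentric spheres is strictly hyperbolic, and its force between the spheres is algebraic and nonzero.
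\end{example}

From now on, $X$ is regular and $d\ge3$.

\section{Attraction as a period} \label{periods}

\subsection{Cycles and periods}

For $x\in\Sigma$, let $B_x\subset X$ be the divisor cut out by the isotropic cone $Q_x=0$. The \emph{discriminant} $\Delta\subset\Sigma$ consists of the points $x$ for which $B_x$ is singular. It contains the hypersurface $X_\Sigma=\{x\in\Sigma\mid p(x)=0\}$. This hypersurface is irreducible: it is a dense open part either of $X$ or of the double cover of $X$ branched along $X\cap A$.

For $x\notin\Delta$, the manifold
\[
Y_x=\{y\in\C^{n+1}\mid p(y)=0,\ Q_x(y)=1\}
\]
is a double cover of $X\setminus B_x$. Let $H$ be the subspace of $H_{n-1}(Y_x;\C)$ on which $y\mapsto-y$ acts as $(-1)^n$. We call its elements cycles. The spaces $H$ form a local system, with monodromy action of $\pi_1(\Sigma\setminus\Delta)$. This action commutes with the conjugation of coefficients $\gamma\mapsto\bar\gamma$. A cycle is \emph{real} if $\gamma=\bar\gamma$.

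For $\nu=\frac n2-1,\frac n2,\frac n2+1,\dots$ and a form $G$ of degree $d-n-1+2\nu$, the \emph{period}
\[
\Pi_{\nu,G}(\gamma)=\int_\gamma G\,Q^{-\nu}\omega
\]
is a multivalued holomorphic function of $x\in\Sigma\setminus\Delta$. Two cases deserve their own notation:
\[
P_G=\Pi_{\frac n2-1,G}\quad(\deg G=d-3),\qquad \Lambda_G=\Pi_{\frac n2,G}\quad(\deg G=d-1).
\]
We also use linear combinations of periods with coefficients polynomial in $x$. For example, the vector function $F(\gamma)=\Lambda_{gy^\perp}(\gamma)$ is of this kind.

If $x\in\M\setminus\Delta$, the real locus of $Y_x$ is identified with $R$. Its components, taken with multiplicities $m$, form a real cycle $\gamma_m\in H$, and the force \eqref{force} is $F(\gamma_m)$.

We need a monodromy invariant subspace $V\subset H$ with an intersection form. If $n$ is odd, let $V=H$. This is the anti-invariant middle homology of the smooth projective double cover of $X$ branched along $B_x$. If $n$ is even, then $H=H_{n-1}(X\setminus B_x)$, and we let $V$ consist of the Leray tubes over the cycles of $B_x$. By the Lefschetz theorems, $V$ is then isomorphic to the kernel of $H_{n-2}(B_x)\to H_{n-2}(X)$. In both cases, $V$ carries a nondegenerate invariant symmetric form.

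We shall use two general theorems.
\begin{itemize}
\item (Deligne \cite[4.2.6, 4.2.9]{Del}.) The monodromy representation on the homology of a smooth projective family over a smooth algebraic base is semisimple, and the identity component of the Zariski closure of the monodromy group is a semisimple group. Thus $V$ is semisimple, and if the monodromy group of a subquotient of $V$ is virtually solvable, then it is finite.
\item (Picard--Vessiot, Khovanskii \cite{Kh}.) The monodromy group of a function expressible by quadratures is virtually solvable.
\end{itemize}

\subsection{Tangencies with isotropic cones}

In what follows, $D$ denotes an irreducible component of $\Delta$ of codimension one. A general point is a point of a suitable dense Zariski open subset.

\begin{lemma} \label{tang}
Every divisor $B_x$ has finitely many singular points, and $\Delta\ne\Sigma$. Let $x$ be a general point of $D$.
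\begin{enumerate}
\item If $D=X_\Sigma$, then the only singular point of $B_x$ is $x$ itself, and it is nondegenerate.
\item If $D\ne X_\Sigma$, let $t$ be a local equation of $D$, and let $y^1,\dots,y^s$ be the singular points of $B_x$. Near $y^j$, in local coordinates $(u,w)$ on $X$ depending holomorphically on the vertex of the cone,
\begin{equation} \label{normal}
Q=(\text{a unit})\cdot\left(t-u_1^2-\dots-u_{n-2}^2-w^{k_j}\right),\qquad k_j\ge2.
\end{equation}
The singular scheme $J$ of $B_x$, given near $y^j$ by $u=w^{k_j-1}=0$, is contained in a line. The polynomial $\partial_xp$ vanishes on $J$, and $k_1+\dots+k_s\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a curve of singular points of $B_x$ we would have $d_yQ=h\,dp$, where $h$ is a section of $\mathcal O(2-d)$. Hence $h=0$. But $d_yQ$ vanishes only at the vertex of the cone, so there is no such curve.

Next, $\|\grad p\|^2=\kappa p_0^2+p_1^2+\dots+p_n^2$ does not vanish identically on $X_\Sigma$. Otherwise the dual hypersurface of $X$ would be the quadric dual to $A$, and $X=A$ by biduality.

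Let $\Gamma$ be the set of pairs $(x,y)$ such that $y$ is a singular point of $B_x$ other than the vertex. For such a pair, $\langle x,y\rangle\ne0$. Otherwise, by \eqref{base}, $y$ lies on $A$, and the common tangent hyperplane of the cone and of $X$ contains $T_yA$, contrary to regularity. Since $\langle y,y\rangle=\langle x,y\rangle^2$, we can scale $y$ and move it to $e_0$ so that $x=e_0+\tau\zeta$, where $|\zeta|^2=0$ and $T_yX=\zeta^\perp$. Thus $y$ lies on the divisor $\|\grad p\|^2=0$ of $X_\Sigma$, and $x$ lies on a line determined by $y$. It follows that $\dim\Gamma\le n-1$ and $\Delta\ne\Sigma$.

In the affine coordinates $z$ centered at $y=e_0$,
\[
Q=|z|^2-2\tau\,\zeta\cdot z-\kappa\tau^2(\zeta\cdot z)^2.
\]
So $(e_0+\tau\zeta,y)\in\Gamma$ for all $\tau\ne0$. The Hessian of $Q|_X$ at $y$ depends linearly on $\tau$ and has corank $1$ at $\tau=0$. Hence the pairs of corank at least $2$ form a set of dimension at most $n-2$, and do not occur over a general point of $D$.

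Suppose that $\Gamma$ covers a general point $x$ of $D$. Near $x$, the singular points move holomorphically along $D$ and have constant Milnor numbers. By the splitting lemma with parameters, $Q|_X=\sum u_i^2+w^{k_j}$ along $D$. Therefore $\partial_vQ$ belongs to the ideal $(u,w^{k_j-1})$ for all $v\in T_xD$. Now move $x$ to $e_0$. By \eqref{base}, and since $y_0\ne0$, the scheme defined by this ideal lies on the line
\[
L=\{y\mid v\cdot y'=0\ \text{ for all } v\in T_xD\},
\]
which passes through $x$. In particular, the normal to $D$ at $x$ is isotropic, so $D\ne X_\Sigma$. This proves the first statement, because the Hessian at the vertex is the metric of $X_\Sigma$, which is nondegenerate at a general point.

If $v$ is transversal to $D$, then $\partial_vQ(y^j)\ne0$ by \eqref{base}. Solving the equation $Q=0$ for $t$ and using the splitting lemma again, we get \eqref{normal}. On the scheme $J$, the differential $dp$ is a multiple of $d_yQ$, so $\partial_xp=0$ on $J$ by \eqref{wedge}. Since $\partial_x$ differentiates along $L$, the restriction $p|_L$ has a zero of order at least $k_j$ at $y^j$. This restriction is nonzero because $p(x)\ne0$. Hence $\sum k_j\le d$.
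\end{proof}

\subsection{Periods near the discriminant}

The next lemma is a standard computation of Picard--Lefschetz theory, see \cite{Pham,AGV}. By the Morse lemma, the form \eqref{normal} applies to $D=X_\Sigma$ too, with $k=2$ and with $-t$ equal to the critical value of $Q|_{X_\Sigma}$.

\begin{lemma} \label{local}
Near a general point of $D$, every cycle is a sum $\gamma_0+\gamma_1+\dots+\gamma_s$. Here $\gamma_0$ extends across $D$, so that its periods are holomorphic, and $\gamma_j\in V$ is a \emph{local cycle}, lying over a small ball centered at $y^j$. The local cycles at a point with exponent $k$ are described by coordinates $c_1,\dots,c_{k-1}$ such that
\begin{equation} \label{monom}
\int_{\gamma_j}\frac{u^\alpha w^{l-1}\,du\,dw}{(t-\sum u_i^2-w^k)^\nu}=C\,c_l\,t^\sigma,\qquad \sigma=\frac{|\alpha|}2+\frac lk+\frac{n-2}2-\nu .
\end{equation}
The index of $c_l$ is taken modulo $k$, and $c_0=0$. The constant $C=C(\alpha,l,k,\nu)$ is zero if some $\alpha_i$ is odd, and is nonzero if $\alpha=0$ and $k\nmid l$.
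\end{lemma}

\begin{proof}
The homology over the ball is that of the Milnor fiber of an $A_{k-1}$ singularity of even dimension. This fiber is the branched double cover if $n$ is odd, and is $B_x$ itself, via tubes, if $n$ is even. The same identification holds relative to the boundary of the ball. The intersection form of this fiber is definite, so the absolute homology maps isomorphically onto the relative one. Hence, after subtracting local cycles, any cycle can be pushed out of the balls. Outside the balls the family is trivial.

Let $t>0$. Consider the real cell $\{w\ge0,\ \sum u_i^2+w^k\le t\}$, and let $Z_a$ be its image under $w\mapsto e^{2\pi ia/k}w$. The local cycles correspond to the chains $\sum z_aZ_a$ with $\sum z_a=0$, whose boundaries lie on $B_x$. Up to a nonzero factor depending on $\nu$, the period is the integral over this chain, divided by $\Gamma(1-\nu)$ and continued analytically in $\nu$. Put $c_l=\sum z_ae^{2\pi ial/k}$. If some $\alpha_i$ is odd, the integral vanishes. Otherwise Dirichlet's formula gives
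\[
\frac{\Gamma(l/k)\prod_i\Gamma\big((\alpha_i+1)/2\big)}{k\,\Gamma(\sigma+1)}\;c_l\,t^\sigma .
\]
If $k\nmid l$, then $\sigma$ is not an integer, and the coefficient is nonzero.
\end{proof}

Let us record the consequences. First, let $D\ne X_\Sigma$. The monodromy $T$ around $D$ fixes $\gamma_0$ and multiplies $c_l$ by $e^{2\pi il/k}$. Thus $T$ has finite order, and $T\gamma=\gamma$ implies $\gamma=\gamma_0$. For every cycle and every quadratic form $q$,
\begin{equation} \label{bounds}
P_G=O(1),\qquad \Lambda_G=O(|t|^{\frac1d-1}),\qquad \Psi_q:=\Pi_{\frac n2+1,\;q\,\partial_xp}=O(|t|^{\frac1d-1}).
\end{equation}
For the last estimate, note that the numerator belongs to the ideal $(t,u,w^{k-1})$ by Lemma \ref{tang}. The monomials that are odd in some $u_i$ do not contribute, and neither does $w^{k-1}$.

Now let $D=X_\Sigma$. We denote the generator of the local cycles by $e$. Put $\rho=p(x)/\|\grad p(x)\|$, and let $y_x\in X_\Sigma$ be the foot of the perpendicular from $x$. This is the critical point of $Q|_{X_\Sigma}$, and $-t=\rho^2(1+O(\rho))$. In particular, the monodromy around $X_\Sigma$ is trivial. For $\rho=0$, the Morse coordinates are orthonormal at the critical point. So, for a holomorphic function $h(x,y)$, formula \eqref{monom} gives
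\begin{equation} \label{ecycle}
\int_e h\,Q^{-\nu}\omega=C_\nu\,\rho^{\,n-1-2\nu}\left(\frac{h(x,y_x)\,(1+O(\rho))}{\|\grad p\|}+O(\rho^2)\right),\qquad C_\nu\ne0.
\end{equation}
Here $O(\rho^j)$ stands for a holomorphic multiple of $\rho^j$. Thus, along $X_\Sigma$, all periods are meromorphic and the periods $P_G$ are holomorphic. The self-intersection $e\cdot e$ is nonzero, and the cycles in $V$ orthogonal to $e$ have holomorphic periods.

\subsection{Periods at infinity}

Let $\overline\Sigma$ be the projective closure of $\Sigma$, a projective space or a smooth quadric. Let $\eps$ be a local equation of its divisor at infinity, so that $x$ has size $1/|\eps|$.

\begin{lemma} \label{decay}
Near a general point at infinity, and for bounded $\arg\eps$, every period $\Pi_{\nu,G}(\gamma)$ is $O(|\eps|\log\frac1{|\eps|})$.
\end{lemma}

\begin{proof}
We can write
\[
Q=(\ell/\eps)^2+\beta,
\]
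where the linear form $\ell$ and the quadratic form $\beta$ depend holomorphically on the point of $\overline\Sigma$. For $\kappa=\pm1$ and $x=\xi/\eps$, take $\ell^2=-\kappa\langle\xi,y\rangle^2$ and $\beta=\kappa\langle y,y\rangle$. For $\kappa=0$ and $x'=\theta/\eps$ with $|\theta|^2=1$, take $\ell=y_0-\eps\,\theta\cdot y'$ and $\beta=|y'|^2-(\theta\cdot y')^2$.

At a general point at infinity, the hyperplane $\ell=0$ meets $X$ transversally along a manifold $N$, and $\beta$ cuts out a smooth divisor on $N$. For $\kappa=\pm1$, this says that a general tangent hyperplane of $A$ is transversal to $X$ and to $X\cap A$. It follows from Sard's theorem, because such a hyperplane moves with nonzero velocity at all its points except $\xi$, and $\xi\notin X$. For $\kappa=0$, the manifold $N$ is smooth by regularity. The cone $\beta=0$ moves with nonzero velocity except at its vertex $\theta\notin N$ and at the points of $A$. At the latter points it is tangent to $A$, hence transversal to $N$.

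Blow up the locus $\ell=\eps=0$ in the trivial family with fiber $X$. The fiber over $\eps=0$ becomes a union of two components that cross normally along $N$. In the chart with coordinate $\ell/\eps$, the divisor $Q=0$ is smooth and transversal to this fiber, and $\omega$ is divisible by $\eps$. In the chart with coordinates $\ell$ and $\mu=\eps/\ell$, this divisor avoids the component $\mu=0$, and
\[
Q^{-\nu}d\ell=\eps\,\mu^{2\nu-1}(1+\mu^2\beta)^{-\nu}\,\frac{d\ell}{\ell}.
\]
Note that $2\nu-1\ge n-3\ge0$.

A neighborhood of $N$ meets a nearby fiber in a bundle of annuli $\ell\mu=\eps$. Outside this neighborhood, the family together with the divisor is locally trivial up to $\eps=0$. Represent $\gamma$ by a cycle that is a radial cylinder in the bundle of annuli. As $\eps\to0$, the rest of the cycle converges and stays away from the divisor, so it contributes $O(|\eps|)$. The cylinder contributes $O(|\eps|\int_{|\eps|}^1dr/r)$.
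\end{proof}

We shall combine these estimates with the following form of Liouville's theorem. {\it Let a holomorphic function on $\Sigma\setminus\Delta$ extend across the general points of every $D$, and let it be $O(|\eps|^{-j}\log^a\frac1{|\eps|})$ near the general points at infinity. Then it is a polynomial in $x$ of degree at most $j$, and is zero if $j<0$.} Indeed, by the Riemann and Hartogs theorems, it defines a section of $\mathcal O(j)$ on $\overline\Sigma$.

\section{The monodromy} \label{monodromy}

Since $\Sigma$ is simply connected, the monodromy group is generated by the operators $T$ around the components $D\ne X_\Sigma$, taken along all paths. We call them \emph{local monodromies}.

\subsection{Invariant cycles}

Let $I\subset H$ be the space of invariant cycles, and let
\[
K=\{\gamma\in H\mid P_G(\gamma)\equiv0\ \text{ for all forms $G$ of degree } d-3\}.
\]
The subspace $K$ and its conjugate $\overline K$ are preserved by the monodromy.

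\begin{lemma} \label{finite}
\begin{enumerate}
\item A local monodromy has no eigenvalues on $K$ other than $1$ and $e^{-2\pi i/d}$.
\item One has $K\cap\overline K=I$, and every cycle with a finite orbit is invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma\in K$, and let $c_{j,l}$ be the coordinates of its local parts at a general point of $D$. By \eqref{monom}, the terms of $P_G(\gamma)$ with exponents strictly between $0$ and $1$ are
\[
\sum_{j=1}^s\sum_{l=1}^{k_j-1}C_{j,l}\,c_{j,l}\,h_{j,l}(G)\,t^{l/k_j},\qquad C_{j,l}\ne0 .
\]
Here $h_{j,l}(G)$ is the coefficient of $w^{l-1}$ in the product of $G$ and a fixed unit. These numbers are the coordinates of the restriction $G|_J$.

By Lemma \ref{tang}, $J$ lies on a line and has length $\sum(k_j-1)\le d-s$. Forms of degree $d-3$ take arbitrary values on a subscheme of a line of length at most $d-2$. So, if the length of $J$ is at most $d-2$, the functionals $h_{j,l}$ are linearly independent, and all $c_{j,l}$ vanish. In the remaining case, $s=1$ and $k_1=d$, and the same argument gives $c_{1,l}=0$ for $l\le d-2$. Only $c_{1,d-1}$ can be nonzero, which proves the first statement.

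The eigenvalues on $\overline K$ can only be $1$ and $e^{2\pi i/d}$. Since $d\ge3$ and local monodromies have finite order, they act trivially on $K\cap\overline K$. Thus $K\cap\overline K\subset I$.

Let $\gamma$ have a finite orbit. The elementary symmetric functions of the branches of $P_G(\gamma)$ are single-valued. They are bounded near the general points of every $D$ and tend to zero at infinity, so they vanish by Liouville's theorem. Hence $\gamma\in K$. The same applies to $\bar\gamma$, and so $\gamma\in K\cap\overline K$.
\end{proof}

\begin{lemma} \label{invariant}
The periods of an invariant cycle $\gamma$ are rational functions, regular on $\Sigma\setminus X_\Sigma$. There is a constant $\lambda$ such that
\begin{equation} \label{trace}
\Lambda_G(\gamma)=\lambda\,\frac{G(x)}{p(x)}\qquad\text{for all forms $G$ of degree } d-1.
\end{equation}
In particular, $F(\gamma)=0$.
\end{lemma}

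\begin{proof}
The periods are single-valued. They are holomorphic along every $D\ne X_\Sigma$, because $\gamma=\gamma_0$ there. They are meromorphic along $X_\Sigma$ and bounded at infinity, hence rational.

By \eqref{ecycle}, there is a constant $\lambda$, independent of $G$, for which the difference of the two sides of \eqref{trace} has no pole along the irreducible hypersurface $X_\Sigma$. This difference tends to zero at infinity, so it vanishes. Finally, the numerator $g(y)y^\perp$ of the force is zero at $y=x$.
\end{proof}

\subsection{One cycle generates all local cycles}

Let $E\subset V$ be the span of the monodromy orbit of $e$. Since $X_\Sigma$ is irreducible, $E$ does not depend on the point at which $e$ was chosen. Clearly, $E=\overline E$.

\begin{lemma} \label{span}
All local cycles belong to $E$.
\end{lemma}

\begin{proof}
Consider the local cycles at a general pair $(x,y)$ of a component of the variety $\Gamma$ from the proof of Lemma \ref{tang}. They are transported along the connected set of such pairs. We saw that $x$ can slide along a line toward $y$. It therefore suffices to fix $y\in X_\Sigma$ with an isotropic normal and to show that, for $x$ close to $y$, all cycles over a small ball around $y$ lie in $E$.

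As a function on $\Sigma\times X_\Sigma$, $Q$ has the diagonal as a nondegenerate critical manifold of codimension $n$. At $(y,y)$, its Hessian along the second factor has corank $1$. The splitting lemma gives
\[
Q=u_1^2+\dots+u_{n-2}^2+\varphi(x,w).
\]
The function $\varphi$ vanishes on a nondegenerate critical manifold of codimension $2$. Hence $\varphi=\varphi_1\varphi_2$, where $u,\varphi_1,\varphi_2$ are independent local equations of the diagonal. The diagonal meets $\{y\}\times X_\Sigma$ in a reduced point, so we may assume that $\partial\varphi_1/\partial w\ne0$. Also $\varphi_2(y,\cdot)\not\equiv0$, because the singularities of $B_y$ are isolated.

As in Lemma \ref{local}, the cycles over the ball are those of the Milnor fiber of $\varphi$ stabilized by an even number of squares. They are thus spanned by formal differences of the roots of $\varphi(x,\cdot)$, and the monodromy acts by permuting the roots \cite{AGV}. The only root $w_0$ of $\varphi_1$ is single-valued. The roots $w_1,w_2,\dots$ of $\varphi_2$ are permuted transitively, because the germ $\varphi_2=0$ is smooth, hence irreducible. The root $w_0$ merges with some $w_a$ precisely over $X_\Sigma$, and the corresponding vanishing cycle is $e$. So $E$ contains all the differences $[w_a]-[w_0]$, and these span the cycles over the ball.
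\end{proof}

\subsection{Irreducibility}

The following lemma is the main step.

\begin{lemma} \label{scalar}
Let $\phi$ be an endomorphism of $V$ that commutes with the monodromy. Then $(\phi-c)E\subset K$ for some constant $c$.
\end{lemma}

\begin{proof}
The function $f_G=P_G(\phi e)$ is holomorphic near a general point of $X_\Sigma$. We shall find its Cauchy data on $X_\Sigma$.

Let $\Psi$ be one of the expressions $\Lambda_{G'}$ or $\Psi_q$ from \eqref{bounds}. Take bases $(\gamma_a)$ and $(\gamma_a^*)$ of $V$ that are dual with respect to the intersection form, and put
\[
[G,\Psi]=\sum_aP_G(\phi\gamma_a)\,\Psi(\gamma_a^*).
\]
This function does not depend on the bases, so it is single-valued on $\Sigma\setminus\Delta$. By \eqref{bounds}, it is $O(|t|^{1/d-1})$ near every $D\ne X_\Sigma$, and hence extends across $D$. Near $X_\Sigma$, using the decomposition $V=\C e\oplus e^\perp$, we get
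\begin{equation} \label{pair}
[G,\Psi]=\frac{f_G\,\Psi(e)}{e\cdot e}+\text{a holomorphic function}.
\end{equation}

We need the following division principle. Let $f$ be a germ on $X_\Sigma$ such that each of $x_0^af,\dots,x_n^af$ is the restriction of a polynomial of degree at most $j$. Then $f$ is the restriction of a polynomial of degree at most $j-a$, and is zero if $j<a$. Indeed, $f$ defines a section of $\mathcal O(j-a)$ on the closure of $X_\Sigma$ in $\overline\Sigma$. This closure is a smooth connected complete intersection, so all such sections are given by polynomials.

\smallskip
\emph{Step 1: $f_G$ vanishes on $X_\Sigma$.} Take $\Psi=\Lambda_{G'}$ with $G'=y_i^{d-1}$. By \eqref{ecycle} and \eqref{pair}, the product $p\,[G,\Psi]$ is holomorphic on $\Sigma$, and on $X_\Sigma$ it is a nonzero constant multiple of $x_i^{d-1}f_G$. By Lemma \ref{decay}, $[G,\Psi]=O(|\eps|^2\log^2\frac1{|\eps|})$. So this product is a polynomial of degree at most $d-2$, and the division principle gives $f_G=0$ on $X_\Sigma$. We can now write
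\[
f_G=\frac{b_G\,\rho}{\|\grad p\|}+O(\rho^2),
\]
where $b_G$ is a germ on $X_\Sigma$, depending linearly on $G$.

\smallskip
\emph{Step 2: $b_G$ is a polynomial of degree at most $d-3$.} Take $\Psi=\Psi_q$ with $q=y_i^2$. By the formulas of Taylor and Euler, $(\partial_xp)(y_x)=p(x)+O(\rho^2)$. Hence \eqref{ecycle} gives
\[
\Psi_q(e)=C_{\frac n2+1}\,x_i^2\rho^{-2}+O(\rho^{-1}).
\]
Again $p\,[G,\Psi]$ is holomorphic on $\Sigma$, and on $X_\Sigma$ it is a nonzero constant multiple of $x_i^2b_G$. The numerator of $\Psi_q$ is linear in $x$, so $[G,\Psi]=O(|\eps|\log^2\frac1{|\eps|})$. Thus $p\,[G,\Psi]$ is a polynomial of degree at most $d-1$, and the division principle applies.

\smallskip
\emph{Step 3: $b_G=c'G$ with a constant $c'$.} For $d=3$, this is Step 2. Let $d\ge4$, and let $G'$ be a form of degree $d-4$. The integrals $P_G$ make sense for $x$ near $\Sigma$ in $\C^{n+1}$, and are homogeneous in $x$. By \eqref{wedge}, for every cycle,
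\[
\sum_i\frac{\partial}{\partial x_i}P_{y_iG'}=0 .
\]
Apply this to the cycle $\phi e$. On $X_\Sigma$ we have $df_G=b_G\,dp/\|\grad p\|^2$, and therefore
\begin{equation} \label{syz}
\sum_i b_{y_iG'}\,p_i=0\quad\text{on } X_\Sigma .
\end{equation}

Write $b_G=b_G^++b_G^-$, where $b_G^+$ and $b_G^-$ are homogeneous of degrees $d-3$ and $d-4$; for $\kappa=0$, take $b_G^-=0$. For $\kappa=\pm1$, the hypersurface $X_\Sigma$ is symmetric under $x\mapsto-x$. So in all cases \eqref{syz} holds for $b^+$ and $b^-$ separately, that is, $\sum_ib^\pm_{y_iG'}p_i=h^\pm p$ with homogeneous $h^\pm$. By Euler's formula,
\[
\sum_i\left(b^\pm_{y_iG'}-\frac{x_ih^\pm}d\right)p_i=0 .
\]
The $p_i$ form a regular sequence of degree $d-1$, so they satisfy no nontrivial relation with coefficients of smaller degree. Hence $b^\pm_{y_iG'}=x_ih^\pm/d$.

By linearity, every linear factor of $G$ divides $b_G^\pm$. If $G$ is a product of pairwise non-proportional linear forms, it follows that $b_G^-=0$ and that $G$ is an eigenvector of the linear map $G\mapsto b_G^+$. Such products form a connected set that spans all forms of degree $d-3$. Therefore $b^-=0$, and the map $b^+$ is scalar.

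\smallskip
\emph{Step 4.} By \eqref{ecycle} and the previous steps, there is a constant $c$ such that $P_G(\phi e-ce)=O(\rho^2)$ for all $G$. The kernel $Q^{1-n/2}$ is homogeneous in $x$ and is annihilated by $\kappa\partial_{x_0}^2+\partial_{x_1}^2+\dots+\partial_{x_n}^2$. So the periods $P_G$ are eigenfunctions of the Laplace--Beltrami operator of $\Sigma$. The hypersurface $X_\Sigma$ is non-characteristic at a general point. By uniqueness in the Cauchy--Kovalevskaya theorem, $\phi e-ce\in K$. It remains to apply the monodromy to this inclusion.
\end{proof}

By Deligne's theorem, $E=(E\cap I)\oplus E'$, where $E'$ is the sum of the nontrivial irreducible subrepresentations of $E$. The space $E'$ is stable under conjugation.

\begin{corollary} \label{irred}
The orbit of every nonzero real cycle in $E'$ spans $E'$. The monodromy group of a nonzero quotient of $E'$ is not virtually solvable.
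\end{corollary}

\begin{proof}
Write $E=(E\cap K)\oplus E_1\oplus\dots\oplus E_r$ with irreducible $E_i$. Here $r\ge1$, because $e\notin K$ by \eqref{ecycle}. Apply Lemma \ref{scalar} to an invariant projection of $V$ onto $E_1$ that kills the other summands. Restricting to $E_1$ gives $c=1$, and restricting to $E_2$ would give $c=0$. So $r=1$.

Thus $E\cap K$ and $E\cap\overline K$ are maximal proper subrepresentations of $E$. By Lemma \ref{finite}, their intersection is $E\cap I$. If they coincide, then $E'$ is irreducible. If not, then $E'$ is the direct sum of the conjugate irreducible representations $E'\cap K$ and $E'\cap\overline K$. These are not isomorphic: by Lemma \ref{finite}, some local monodromy has the eigenvalue $e^{-2\pi i/d}$ on the first of them, and none has it on the second. In either case, the only subrepresentations of $E'$ stable under conjugation are $0$ and $E'$. This proves the first statement.

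If the monodromy group of a quotient of $E'$ is virtually solvable, then it is finite by Deligne's theorem. This quotient is isomorphic to a subrepresentation of $E'$, which consists of invariant cycles by Lemma \ref{finite}. Hence it is zero.
\end{proof}

\section{Proofs of the converse theorems} \label{proofs}

\subsection{Quadratures imply invariance}

\begin{lemma} \label{quadr}
Let $\Phi$ be a finite collection of linear combinations of periods with polynomial coefficients, not identically zero on $E'$. If $\gamma\in H$ is real and $\Phi(\gamma)$ is expressible by quadratures, then $\gamma$ is invariant.
\end{lemma}

\begin{proof}
Let $T$ be a local monodromy, and put $\delta=T\gamma-\gamma$. This real cycle is a sum of local cycles, so it lies in $E$ by Lemma \ref{span}. Its average over the powers of $T$ is zero, hence $\delta\in E'$.

Suppose that $\delta\ne0$. By Corollary \ref{irred}, the span of the orbit of $\gamma$ contains $E'$. Then the span of the branches of $\Phi(\gamma)$ contains $\Phi(E')$, a nonzero quotient of $E'$. So the monodromy group of $\Phi(\gamma)$ is not virtually solvable, a contradiction.
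\end{proof}

\subsection{Invariance implies hyperbolicity}

Let $x\in\M$ with $p(x)\ne0$, and move $x$ to $e_0$ by an isometry. The real points of $Y_x$ are the pairs $(s,\theta)\in\R\times\Sph^{n-1}$ with $p(s,\theta)=0$. In these coordinates,
\begin{equation} \label{lines}
\Lambda_G(\gamma_m)=\int_{\Sph^{n-1}}\ \sum_{s\in\R:\ p(s,\theta)=0}\frac{m\,G(s,\theta)}{|p_0(s,\theta)|}\ d\theta .
\end{equation}

\begin{lemma} \label{hyp}
If the cycle $\gamma_m$ at a point of $\Omega\setminus\Delta$ is invariant, then condition 3 of Theorem \ref{main} holds.
\end{lemma}

\begin{proof}
The integral $\int_RmG\,Q^{-n/2}\omega$ is an analytic function of $x\in\Omega$. By \eqref{trace}, throughout $\Omega$,
\begin{equation} \label{realtrace}
p(x)\int_RmG\,Q^{-n/2}\omega=\lambda\,G(x).
\end{equation}

Let $x$ approach a boundary point $y$ of $\Omega$, and let $G(y)\ne0$. Note that $|m(y)|=1$. The singular part of the integral comes from neighborhoods of $y$ and $-y$ in $R$, whose contributions are equal. Since
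\[
\int_{\R^{n-1}}\frac{dz}{(\rho^2+|z|^2)^{n/2}}=\frac{|\Sph^{n-1}|}{2|\rho|},
\]
the integral in \eqref{realtrace} is asymptotic to $|\Sph^{n-1}|\,m(y)G(y)/|p(x)|$. Therefore $|\lambda|=|\Sph^{n-1}|$. In particular, $\lambda\ne0$, and \eqref{realtrace} shows that $p$ has no zeros in $\Omega$.

Now fix any $x\in\Omega$, move it to $e_0$, and take $G=\partial_xp=p_0$. By Euler's formula, $G(x)=d\,p(x)$. Formulas \eqref{lines} and \eqref{realtrace} give
\[
\left|\int_{\Sph^{n-1}}\ \sum_{s\in\R:\ p(s,\theta)=0}m\,\sign p_0\ d\theta\right|=d\,|\Sph^{n-1}| .
\]
The sum has at most $d$ terms, each equal to $0$ or $\pm1$. Hence, for almost every $\theta$, all $d$ roots are real, and $m\,\sign p_0$ takes the same value $\pm1$ at all of them, independently of $\theta$. By continuity, all roots are real for every $\theta$.

Suppose that $s_0$ is a root of multiplicity $k\ge2$ for some $\theta$. Since $dp\ne0$ at $(s_0,\theta)$, we can shift $\theta$ by $\tau v$ so that the nearby roots satisfy $(s-s_0)^k\sim\tau$. For at least one sign of $\tau$, some of these roots are not real. So all roots are simple, and $m=\pm\sign\partial_xp$ on the whole of $R$.
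\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply \eqref{ecycle} with $\nu=n/2$ and $h=gy^\perp$. At $y=y_x$, the vector $y^\perp$ equals $-\rho$ times the unit normal, up to $O(\rho^2)$. So, on $X_\Sigma$, the vector $F(e)$ is a nonzero constant multiple of $g\,\grad p/\|\grad p\|^2$. This is not identically zero, because $p$ is irreducible and $\deg g<d$. Since $F$ vanishes on $I$ by Lemma \ref{invariant}, it does not vanish identically on $E'$. Lemmas \ref{quadr} and \ref{hyp} now give $1\Rightarrow3$.

For completeness, let us check the known implication $3\Rightarrow2$. Under condition 3, formula \eqref{lines} gives $F(x)=\pm\int\theta\sum_s(g/p_0)\,d\theta$, where $s$ runs over all roots of $p(s,\theta)$. The inner sum is the sum of the residues of $(g/p)\,ds$. It vanishes because $\deg g=d-2$.
\end{proof}

\subsection{Polynomial densities and solid bodies}

\begin{proof}[Proof of Theorem \ref{poly}]
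Work in the chart $y_0=1$. Up to a constant factor, the force is the gradient of the potential $\int g\,|y-x|^{2-n}\omega$. A derivative of order $j$ of the kernel is a polynomial of degree $j$ in $y-x$, divided by $Q^{n/2-1+j}$. Choose $j\ge1$ with $\deg g+j\le d-3+2j$. Then the derivatives of order $j$ of the potential form a collection $\Phi(\gamma_m)$ of linear combinations of periods with polynomial coefficients. They are expressible by quadratures if the force is. By Lemmas \ref{quadr} and \ref{hyp}, it remains to show that $\Phi$ does not vanish on $E'$.

Suppose that it does. Then $\Phi(e)$ equals the value of $\Phi$ on an invariant cycle. By Lemma \ref{invariant}, it is rational, with no poles outside $X_\Sigma$. On the other hand, $\Phi(e)$ consists of the derivatives of order $j$ of the harmonic function
\[
f(x)=\int_e g\,|y-x|^{2-n}\omega=C_{\frac n2-1}\,\frac{g\,p}{\|\grad p\|^2}+O(p^2),
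\]
which is holomorphic near a general point of $X_\Sigma$. So these derivatives are polynomials. Thus $f$ is a nonzero harmonic polynomial that vanishes on $X_\Sigma$. But $X_\Sigma$ has a compact real component, and this contradicts the maximum principle.
\end{proof}

\begin{proof}[Proof of Corollary \ref{solid}]
Suppose that $d\ge3$. Let $\mathbf n$ be the outward unit normal of the body. Put $m=\sign(\mathbf n\cdot\grad p)$ on its boundary, extend it to the opposite rays by parity, and put $m=0$ on the other components of $R$. By the divergence theorem, the first component of the attraction of the body is proportional to the potential of the surface density $\mathbf n_1=mp_1/\|\grad p\|$. So Theorem \ref{poly} applies with $g=p_1$.

It follows that $X$ is strictly hyperbolic with respect to some point $x$, that all its real points lie on the boundary of the body, and that $m\,\partial_xp$ has constant sign. By Euler's formula, $\partial_xp(y)=(x-y)\cdot\grad p(y)$ on $X$. Hence $(x-y)\cdot\mathbf n(y)$ has constant sign on the boundary. This means that the rays from $x$ either leave the body at every crossing or enter it at every crossing. Therefore a ray meets the boundary at most once, and a line through $x$ meets it at most twice. This contradicts $d\ge3$. Thus the boundary is a compact quadric, that is, an ellipsoid.
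\end{proof}

\subsection{A final remark}

Our results leave open the hypersurfaces that are singular in the complex domain or tangent to the absolute or to the hyperplane at infinity. For these, the periods $P_G$ may have poles, as the potential of a point mass does along its isotropic cone, and the use of Liouville's theorem breaks down. Example \ref{sing} shows that exceptions do occur. We do not know whether there is an irreducible surface of degree at least $3$ in $\R^3$ whose standard charge exerts a nonzero algebraic force in an open set.

\begin{thebibliography}{99}

\bibitem{Arn} V. Arnold. {\it On the Newtonian potential of hyperbolic layers.} Trudy Tbiliss. Univ. {\bf 232/233} (1982), 23--29; English translation: Selecta Math. Soviet. {\bf 4} (1985), 103--106.

\bibitem{AGV} V. Arnold, S. Gusein-Zade, A. Varchenko. {\it Singularities of differentiable maps. Vol. II.} Birkh\"auser, Boston, 1988.

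\bibitem{Del} P. Deligne. {\it Th\'eorie de Hodge, II.} Publ. Math. IH\'ES {\bf 40} (1971), 5--57.

\bibitem{Dive} P. Dive. {\it Attraction des ellipso\"\i des homog\`enes et r\'eciproques d'un th\'eor\`eme de Newton.} Bull. Soc. Math. France {\bf 59} (1931), 128--140.

\bibitem{Don} R. Donagi. {\it Generic Torelli for projective hypersurfaces.} Compositio Math. {\bf 50} (1983), 325--353.

\bibitem{Giv} A. Givental. {\it Polynomiality of electrostatic potentials.} Uspekhi Mat. Nauk {\bf 39} (1984), no. 5, 253--254.

\bibitem{Iv} J. Ivory. {\it On the attractions of homogeneous ellipsoids.} Phil. Trans. Royal Soc. London {\bf 99} (1809), 345--372.

\bibitem{IT} I. Izmestiev, S. Tabachnikov. {\it Ivory's Theorem revisited.} arXiv:1610.01384.

\bibitem{Kh} A. Khovanskii. {\it Topological Galois theory.} Springer, Heidelberg, 2014.

\bibitem{Koz} V. Kozlov. {\it Newton and Ivory attraction theorems in spaces of constant curvature.} Vestnik Moskov. Univ. Ser. I Mat. Mekh. (2000), no. 5.

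\bibitem{Pal} V. Palamodov. {\it Time reversal in photoacoustic tomography and levitation in a cavity.} arXiv:1405.6283.

\bibitem{Pet} I. Petrovsky. {\it On the diffusion of waves and the lacunas for hyperbolic equations.} Mat. Sbornik {\bf 17(59)} (1945), 289--370.

\bibitem{Pham} F. Pham. {\it Formules de Picard--Lefschetz g\'en\'eralis\'ees et ramification des int\'egrales.} Bull. Soc. Math. France {\bf 93} (1965), 333--367.

\bibitem{Shan} J. Shan. {\it Algebraically integrable smooth convex bodies.} arXiv:2610.19660.

\bibitem{Vas} V. Vassiliev. {\it Monodromy of complete intersections and surface potentials}, with an appendix by W. Ebeling. In: Singularities (Oberwolfach, 1996), Progr. Math. {\bf 162}, Birkh\"auser, Basel, 1998; arXiv:1407.7327.

\end{thebibliography}

\end{document}
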